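\documentclass[pra,twocolumn]{revtex4-1}
\usepackage{amsmath,amssymb,bm}
\allowdisplaybreaks[4]
\newcommand{\rr}{\mathbf{r}}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}

\begin{document}

\title{Stable 3D vortex solitons of arbitrarily high topological charge in a Rydberg-dressed Bose-Einstein condensate with spin-orbit coupling}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Three-dimensional (3D) vortex solitons (VSs) become harder to stabilize as their topological charge grows. In a Rydberg-dressed binary condensate with Rashba spin-orbit coupling (SOC), they were found numerically to be stable up to the charges $(5,6)$, beyond which the computed stability domain almost disappears. We prove that the same free-space model has linearly stable VSs with charges $(S,S+1)$ for every sufficiently large $S$. In the strongly nonlocal regime, the obstacle is a threefold azimuthal mode, driven by an octupole form factor. The SOC makes this form factor vanish when the mean-square radius is close to $\frac43(S+\frac12)^2/k_L^2$, where $k_L$ is the SOC strength. All other modes are stable at this point. We obtain an asymptotically sharp boundary of the surrounding stability window and show that its relative width is at least of order $1/S$.
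\end{abstract}

\maketitle

\textit{Introduction.-} A vortex soliton (VS) is a self-trapped wave whose phase winds $S$ times around an axis. The attraction that binds it also tends to split it along the azimuth, especially in three dimensions (3D) and at large $S$~\cite{Malomed2019}. Nonlocality can suppress the splitting, to an extent that depends on the response function. In 2D, only $S=1$ was found stable for a Helmholtz response~\cite{Yakimenko2005} and only $S\le2$ in cylindrical thermal samples~\cite{Kartashov2007}, whereas simulations with a Gaussian response showed no such limit~\cite{Briedis2005}.

In Bose-Einstein condensates (BECs), 3D self-trapping can be supported by Rydberg dressing~\cite{Maucher2011}, by spin-orbit coupling (SOC)~\cite{Zhang2015}, or by both~\cite{Zhao2023}. Using both, Zhang, Hang, Malomed, and Huang~\cite{ZHMH} numerically obtained stable toroidal VSs with winding numbers up to $(S,S+1)=(5,6)$ in the two components. Their stability domain shrinks with $S$ and nearly closes at $S\ge6$.

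Later studies of related systems also reach moderate charges. Gravity-like attraction with contact repulsion supports stable 3D vortices up to at least $S=6$~\cite{Zhao2024}. SO-coupled atomic-molecular condensates support semi-vortices in 3D and states up to $S=5$ in 2D~\cite{Kong2026}. Guided optical bullets with $2\le S\le4$ remain limited by the azimuthal instability~\cite{Salgueiro2026}. Such computations treat one charge at a time, so they cannot decide whether a largest stable charge exists.

In this Letter, we prove that the model of Ref.~\cite{ZHMH} has no largest stable charge. For every sufficiently large $S$, there is an open set of parameters in which a VS with winding numbers $(S,S+1)$ is linearly stable against all 3D perturbations. No trap or repulsive term is added. We also find the edge of this window and prove instability beyond it. The proofs are analytical and are given in full in the Supplementary material (SM).

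\textit{Model.-} The nonlocal Gross-Pitaevskii equations of Ref.~\cite{ZHMH} for $\Psi=(\psi_\uparrow,\psi_\downarrow)^T$, with $\int|\Psi|^2d^3r=1$, are
\begin{gather}
i\partial_t\Psi=-\tfrac12\nabla^2\Psi+k_L\mathcal S\Psi-(R*|\Psi|^2)\Psi,\label{GP}\\
\mathcal S=\begin{pmatrix}0&\partial_x-i\partial_y\\-\partial_x-i\partial_y&0\end{pmatrix},\quad
R=\frac{\tilde C_6}{\rho_c^6+|\rr|^6}.\notag
\end{gather}
Here $k_L>0$ is the SOC strength, $\rho_c$ is the blockade radius, $\tilde C_6>0$, and $*$ denotes convolution. Let $\mathcal H_{j'}$ be the eigenspace of the angular momentum $-i\partial_\varphi+\sigma_z/2$ with eigenvalue $j'$. A VS is a solution $e^{-i\mu t}\Phi$ with $\Phi\in\mathcal H_j$ and $j=S+\frac12$, i.e.,
\begin{equation}
\Phi=\big(\phi_1(r,z)e^{iS\varphi},\ \phi_2(r,z)e^{i(S+1)\varphi}\big)^T.\label{VS}
\end{equation}
We write $w=x+iy$, $u=|w|^2$, and $T=|\rr|^2$. A bar denotes complex conjugation, and the scalar product $(\cdot,\cdot)$ is antilinear in its first argument.

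\textit{Scaling analysis.-} We take $\ell=j/(\sqrt3k_L)$ and $\ell^2$ as the units of length and time. After a constant energy shift, Eq.~(\ref{GP}) becomes exactly
\begin{equation}
i\partial_t\Psi=h\Psi+g(W_\epsilon*|\Psi|^2)\Psi,\quad
W_\epsilon=\frac{|\rr|^6}{1+\epsilon|\rr|^6},\label{GP2}
\end{equation}
where $h=-\frac12\nabla^2+k\mathcal S+\frac12k^2\ge0$ and
\begin{equation}
k=\frac{j}{\sqrt3},\qquad g=\frac{\tilde C_6\ell^8}{\rho_c^{12}},\qquad \epsilon=\frac{\ell^6}{\rho_c^6}.\label{par}
\end{equation}
Because the Rydberg kernel has a flat top, its strongly nonlocal limit $\epsilon=0$ is sextic. It replaces the parabolic limit of Snyder and Mitchell~\cite{Snyder1997}. With $B=T+T'-2zz'$,
\begin{align}
|\rr-\rr'|^6={}&B^3+6Buu'-6(B^2+uu')\re(w\bar w')\notag\\
&+6B\re(w^2\bar w'^2)-2\re(w^3\bar w'^3).\label{multi}
\end{align}
Thus only the azimuthal harmonics $m\le3$ interact. An axisymmetric density that is even in $z$ creates, up to a constant, the potential
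\begin{align}
V=g\big[&T^3+3(n_1+n_2)T^2+6T(n_1u+2n_2z^2)\notag\\
&+3(n_3+n_4)T+6n_3u+12n_4z^2\big],\label{V}
\end{align}
where $\mathbf n=(n_1,\dots,n_4)$ lists the mean values of $u$, $z^2$, $Tu$, and $Tz^2$.

At large $k$, low-energy states concentrate on the Rashba ring of radius $k$ in momentum space, as is well known for trapped gases~\cite{Sinha2011,Chen2014}. Here the angular momentum is of the same order as $k$. A state in $\mathcal H_{j'}$ then behaves as a family of straight rays tangent to a cylinder of radius $b=j'/k$. If $s$ is the coordinate along a ray, the lowest state has the envelope $f(s,z)>0$ that solves
\begin{equation}
H_bf=e(b)f,\quad H_b=-\tfrac12(\partial_s^2+\partial_z^2)+V(s,b,z).\label{Hb}
\end{equation}
This reduction is proved in Sec.~S3 of SM. We denote averages over $f^2ds\,dz$ by $\av{\cdot}$, with $w=s+ib$.

The VS itself has $b=b_0\equiv\sqrt3$, and its moments must reproduce $V$. Section~S1 of SM constructs an analytic branch of such self-consistent profiles for $0<g<\infty$. Below, primes on functions of $b$ denote derivatives at fixed $V$, evaluated at $b_0$ unless stated otherwise.

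The last term of Eq.~(\ref{multi}) favors bunching of the rays into three groups. It acts through the octupole form factor of a ray,
\begin{equation}
F(b)=-i\av{(s+ib)^3}=b\,\big(3\av{s^2}-b^2\big).\label{F}
\end{equation}
For a thin ring, $F\simeq-b^3$ cannot vanish. With SOC, the length of a ray can be tuned relative to $b$, so that its middle and its ends give opposite contributions. Indeed, we prove that $\av{s^2}-1$ changes sign along the branch at some $g=g_*$.

\textit{3D VSs of arbitrarily high charge and their stability.-} Substituting $\Psi=e^{-i\mu t}(\Phi+v)$ in Eq.~(\ref{GP2}) and linearizing gives
\begin{equation}
i\partial_tv=\mathcal Lv\equiv(H-\mu)v+g(W_\epsilon*\delta\rho)\Phi,\label{lin}
\end{equation}
where $H=h+gW_\epsilon*|\Phi|^2$ and $\delta\rho=2\re\Phi^\dagger v$. The phase and translation modes $i\Phi$, $\partial_x\Phi$, $\partial_y\Phi$, and $\partial_z\Phi$ span a real space $\mathcal Z$, on which $\mathcal L=0$.

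For $\epsilon=0$ and large $S$, let $\psi_{j'}$ and $E_{j'}$ be the lowest normalized eigenstate and eigenvalue of $H$ in $\mathcal H_{j'}$, with the phases fixed in Sec.~S3. The VS is $\Phi=\psi_j$, with $\mu=E_j$. We define the real numbers
\begin{gather}
q_+=i(w^3\psi_j,\psi_{j+3}),\quad q_-=i(w^3\psi_{j-3},\psi_j),\notag\\
F_S(g)=\tfrac12(q_++q_-),\label{FS}
\end{gather}
and the $S$-independent quantities
\begin{equation}
\Theta=1-2g(w^3f,\mathcal Rw^3f),\quad \Lambda(g)=\tfrac32\sqrt{e''\Theta/g}.\label{Lam}
\end{equation}
Here $\mathcal R$ is the inverse of $H_{b_0}-e$ on $f^\perp$, with $\mathcal Rf=0$. Both $e''$ and $\Theta$ are shown to be positive.

Our main result is as follows. \emph{There is a closed interval $\mathcal I$, with $g_*$ in its interior, that has the following property. For each $0<\delta<1$ there is an $S_0$, and for each $S\ge S_0$ an $\epsilon_0(S)>0$, such that for $g\in\mathcal I$ and $0<\epsilon<\epsilon_0(S)$:}

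(i) \emph{Equation~(\ref{GP2}) has an exponentially localized VS of the form (\ref{VS}), with both components nonzero.}

(ii) \emph{If $k|F_S(g)|\le(1-\delta)\Lambda(g)$, this VS is linearly stable. There is a constant $C$ such that every $H^1$ solution of Eq.~(\ref{lin}) obeys}
\begin{equation}
\sup_{t\in\mathbb R}\ \inf_{Z\in\mathcal Z}\|v(t)-Z\|_{H^1}\le C\|v(0)\|_{H^1},\label{bound}
\end{equation}
\emph{and the spectrum of $-i\mathcal L$ is purely imaginary.}

(iii) \emph{If $k|F_S(g)|\ge(1+\delta)\Lambda(g)$, it has an exponentially growing mode with $m=3$.}

(iv) \emph{$F_S$ has a zero $g_S$, and $g_S\to g_*$ as $S\to\infty$. The condition in} (ii) \emph{holds for $|g-g_S|\le c/S$, with $c>0$ independent of $S$.}

To explain the proof, note that Eq.~(\ref{lin}) couples $\mathcal H_{j+m}$ only to $\mathcal H_{j-m}$. For any bounded sequence of real numbers $\nu_m$, it conserves
\begin{align}
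Q(v)={}&(v,(H-\mu)v)+\frac g2\int\delta\rho\,(W_\epsilon*\delta\rho)\,d^3r\notag\\
&-\sum_{m\ge2}\nu_m\big(\|v_{j+m}\|^2-\|v_{j-m}\|^2\big),\label{Q}
\end{align}
where $v_{j'}$ is the component of $v$ in $\mathcal H_{j'}$. This is the energy-momentum method~\cite{GSS1990}, with a separate rotating frame for each harmonic. We choose the $\nu_m$ so that $Q$ is positive at fixed norm and momentum, apart from $\mathcal Z$. It suffices to do this at $\epsilon=0$, since the positivity persists for small $\epsilon$ (Sec.~S5).

For $m\ge4$ there is no interaction, and positivity follows from $e''(b)>0$. Perturbations that deform or shift the rays without changing their populations are controlled by the convexity of $|\rr|^6$. This settles $m=0$ and $1$, where the conservation laws fix the populations to leading order. The case $m=2$ needs a quantitative bound, which we derive from moment inequalities (Sec.~S2).

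For $m=3$ the interaction has rank one. Put
\begin{equation}
\Delta_m=\tfrac12(E_{j+m}+E_{j-m})-E_j,
\end{equation}
and measure the frequency $\omega$ from $\frac12(E_{j+3}-E_{j-3})$. The exact dispersion relation is $\mathcal D(\omega)=0$, where
\begin{equation}
\mathcal D(\omega)=\Theta_S(\omega)-g\left[\frac{q_+^2}{\Delta_3-\omega}+\frac{q_-^2}{\Delta_3+\omega}\right].\label{disp}
\end{equation}
The function $\Theta_S$ accounts for the excited states and tends to $\Theta$ near $\omega=0$. With $\Theta_S$ replaced by $\Theta$, the relation is quadratic in $\omega$, with discriminant
\begin{equation}
\big[2\Theta\Delta_3-4gF_S^2\big]\big[2\Theta\Delta_3-g(q_+-q_-)^2\big].\label{disc}
\end{equation}
Convexity makes the second factor positive. Since $2\Delta_3\simeq9e''/k^2$, the first factor changes sign at $k|F_S|\simeq\Lambda$. Section~S4 justifies these steps.

\textit{Location of the stability window.-} In the original variables, the stable VSs lie around
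\begin{equation}
\frac{\tilde C_6}{\rho_c^{12}}=81\,g_S\left(\frac{k_L}{S+1/2}\right)^{8},\label{phys}
\end{equation}
with $k_L\rho_c$ sufficiently large for the given $S$. At fixed $\tilde C_6/\rho_c^{12}$, the required $k_L$ grows linearly with $S$. By (iv), the width of the stable interval of $k_L$ does not tend to zero.

Since $\av u=4$ at $g_*$, the window can also be recognized from the density. Taking $\epsilon\to0$ and then $S\to\infty$ gives, in the original units,
\begin{equation}
\frac{k_L^2}{(S+1/2)^2}\int(x^2+y^2)|\Psi|^2d^3r\ \longrightarrow\ \frac43.
\end{equation}
The tuning is necessary. Statements (i) and (iii) hold on every compact interval of $g>0$. Hence, at any fixed $g$ with $\av{s^2}\ne1$, the VSs of this branch are unstable for large $S$ and small $\epsilon$.

A rough value of $g_*$, which is not used in the proof, follows from a Gaussian trial envelope with $\av{s^2}=1$ and $\av{z^2}=\tau$. Its variational equations are $g(1440+336\tau+72\tau^2)=1/4$ and $g(600+576\tau+360\tau^2)=1/(4\tau^2)$. They give $\tau\approx1.07$ and $g_*\approx1.3\times10^{-4}$.

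\textit{Conclusion.-} We have proved that the Rydberg-dressed BEC with Rashba SOC supports linearly stable 3D VSs of every sufficiently high charge in free space. The stability window surrounds a zero of the octupole form factor, and its edge is given asymptotically by $k|F_S|=\Lambda$. This is compatible with the charts of Ref.~\cite{ZHMH}, which cover a bounded range of $k_L\rho_c$. The proof gives no explicit values of $S_0$ and $\epsilon_0(S)$. It leaves open the charges between $6$ and $S_0$, as well as nonlinear stability for unlimited times.

\clearpage
\onecolumngrid
\setcounter{equation}{0}
\renewcommand{\theequation}{S\arabic{equation}}
\begin{center}\textbf{\large Supplementary material}\end{center}

We set $\epsilon=0$ in Secs.~S1--S4. Let $\delta\rho$ be a real density variation with azimuthal harmonics $\pm m$. By Eq.~(\ref{multi}), $I_m=\frac g2\int\delta\rho\,(W_0*\delta\rho)$ is a fixed quadratic form in finitely many moments $M_G=\int\bar G\,\delta\rho$, where $G=w^mu^az^c$ has degree at most six. In particular,
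\begin{equation}
I_2=6g\re(\bar M_{w^2}M_{Tw^2})-6g|M_{zw^2}|^2,\qquad I_3=-g|M_{w^3}|^2,\qquad I_m=0\quad(m\ge4).\label{Im}
\end{equation}

\section*{S1. The limiting profile and its second variation}

This section combines McCann's displacement convexity of interaction energies~\cite{McCann1997} with the description of quantum fluctuations by a displacement field~\cite{Gao2010}.

\textit{One-particle part.-} Suppose $V$ is generated by a self-consistent profile, and let $b$ be any real number. Since $D^2W_0=6|\rr|^4\mathbf 1+24|\rr|^2\rr\rr^T$, the $3\times3$ Hessian $D^2V$ is positive definite. The ground state $f$ of $H_b$ is a positive Schwartz function, even in $s$ and in $z$. The ground state in a convex confining potential is log-concave~\cite{BL1976}, so $f^2=e^{-U}$ with $K=D^2U\ge0$. In the variables $(s,z)$, put
\[
L=\nabla^2-\nabla U\cdot\nabla=-2f^{-1}(H_b-e)f.
\]
Let $\beta\in\mathbb C$, and let $\eta\perp f$ belong to the form domain of $H_b$. Define $\phi$ by $f\phi=\eta+2\beta\partial_bf$, so that $\av\phi=0$. Perturbation theory gives $(H_b-e)\partial_bf=-(V_b-e')f$ and $e''=\av{V_{bb}}-2(\partial_bf,(H_b-e)\partial_bf)$. Therefore
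\begin{equation}
Q_0\equiv e''|\beta|^2+\tfrac12(\eta,(H_b-e)\eta)=\tfrac14\av{|\nabla\phi|^2}+2\re\big(\bar\beta\av{\phi V_b}\big)+|\beta|^2\av{V_{bb}}.\label{Q0}
\end{equation}
Solve $-L\chi=\phi$, and set $\xi=\nabla\chi$ and $\Xi=(\xi_s,\beta,\xi_z)$. Then $\av{\phi P}=\av{\xi\cdot\nabla P}$ for every polynomial $P(s,z)$. We claim that
\begin{equation}
Q_0\ge\av{\bar\Xi\cdot D^2V\,\Xi}.\label{key}
\end{equation}
Differentiating $V-e=\frac18|\nabla U|^2-\frac14\nabla^2U$ twice gives $4D^2_{s,z}V=K^2-LK$. For $\chi\in C_c^\infty$, we use $\nabla L\chi=L\xi-K\xi$ and integrate by parts:
\[
\av{|\nabla\phi|^2}=\av{|L\xi|^2}+2\sum_{a=s,z}\av{\partial_a\bar\xi\cdot K\partial_a\xi}+\av{\bar\xi\cdot(K^2-LK)\xi}\ge4\av{\bar\xi\cdot D^2_{s,z}V\,\xi}.
\]
The functions $(H_b-e)f\chi$ with $\chi\in C_c^\infty$ are dense in the part of the form domain orthogonal to $f$, because the eigenfunctions of $H_b$ are Schwartz functions. Fatou's lemma extends the inequality to all $\phi$. Together with $\av{\phi V_b}=\av{\xi\cdot\nabla V_b}$, this proves Eq.~(\ref{key}). Taking $\eta=0$ and $\beta=1$ yields
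\begin{equation}
e''(b)>0\quad\text{for all real }b.\label{convex}
\end{equation}

\textit{Interaction part.-} Now set $b=b_0$, and write $\gamma_G(b)=\av{\bar G}$. For $m\ge1$, the limiting second variation derived in Sec.~S4 is $Q_0+I_m$, with
\begin{equation}
M_G=\alpha\gamma_G+\beta\gamma_G'+\int\bar Gf\eta\,ds\,dz=\alpha\av{\bar G}+\av{\Xi\cdot\nabla\bar G}.\label{MG}
\end{equation}
Gradients of $G$ are three-dimensional, and $\alpha\in\mathbb C$ measures the change of the ray populations.

Let $\alpha=0$. Consider the random point $Y=\mathsf R_\theta(s,b_0,z)$, where $(s,z)$ has density $f^2$ and $\mathsf R_\theta$ is the rotation about the $z$ axis by a uniformly distributed angle. Displace it by $\mathbf d=2\re(e^{im\theta}\mathsf R_\theta\Xi)$. The resulting density variation has exactly the moments (\ref{MG}). If $(Y',\mathbf d')$ is an independent copy, it follows that $I_m=-\frac g2\mathbb E[\mathbf d\cdot D^2W_0(Y-Y')\mathbf d']$. Self-consistency gives $\av{\bar\Xi\cdot D^2V\,\Xi}=\frac g2\mathbb E[\mathbf d\cdot D^2W_0(Y-Y')\mathbf d]$. By Eq.~(\ref{key}),
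\begin{equation}
Q_0+I_m\ge\tfrac g4\,\mathbb E\big[(\mathbf d-\mathbf d')\cdot D^2W_0(Y-Y')(\mathbf d-\mathbf d')\big]\ge0.\label{dc}
\end{equation}
The right side vanishes only if $\mathbf d$ is constant. For $m\ge2$ this forces $\Xi=0$. For $m=1$ it forces $\Xi$ to be a constant multiple of $(1,i,0)$. Hence:

\smallskip
\noindent(P1) \emph{$Q_0+I_m$ is positive definite on $\{\alpha=0\}$ for $m\ge2$, and on $\{\alpha=\beta=0\}$ for $m=1$.}
\smallskip

For $m=0$, take a perturbation $\zeta\perp f$ and put $\eta=2\re\zeta$ and $\alpha=\beta=0$. The second variation is
\[
(\zeta,(H_{b_0}-e)\zeta)+I_0=\tfrac12Q_0+I_0+(\im\zeta,(H_{b_0}-e)\im\zeta).
\]
With $\mathbf d=\mathsf R_\theta\Xi$, the lower bound (\ref{dc}) holds for $\frac12Q_0+I_0$. A constant $\mathbf d$ must now point along $z$. Hence:

\smallskip
\noindent(P0) \emph{The $m=0$ form is nonnegative and vanishes only on real multiples of $\partial_zf$.}
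\smallskip

\textit{Existence of the branch.-} Self-consistent profiles are the positive even critical points, at unit norm, of
\[
\mathcal E=\mathcal E_{\rm kin}+\mathcal E_{\rm int}=\tfrac12\int|\nabla f|^2ds\,dz+\tfrac g2\,\mathbb E|Y-Y'|^6.
\]
Jensen's inequality gives $\mathcal E_{\rm int}\ge\frac g2\av{T^3}$. Minimizing over even $f\ge0$ therefore gives a profile at $g=1$.

Equivalently, a profile is a fixed point of the analytic map $\mathbf n\mapsto\mathcal N(\mathbf n,g)$, which assigns to the potential (\ref{V}) the four moments of the ground state of $H_{b_0}$. A null vector of $1-\partial_{\mathbf n}\mathcal N$ would give a real, even $\zeta\perp f$ on which the $m=0$ form vanishes. By (P0), $\zeta=0$, and then the null vector is zero. Thus every fixed point is nondegenerate and continues analytically in $g$.

Along the branch, $g\,d\mathcal E/dg=\mathcal E_{\rm int}$. The virial theorem and $V_b\ge0$ give
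\[
2\mathcal E_{\rm kin}=\av{sV_s+zV_z}\le\mathbb E[Y\cdot\nabla V(Y)]=6\mathcal E_{\rm int},
\qquad\text{so}\qquad \tfrac14\mathcal E\le g\,d\mathcal E/dg\le\mathcal E.
\]
On compact intervals of $g>0$, the energy is therefore bounded. The $n_i$ are then bounded above, and the uncertainty relation bounds them away from zero. Hence the branch extends to all $g>0$.

As $g\to0$, we have $\mathcal E=O(g^{1/4})$, so $\av{s^2}\ge1/(8\mathcal E)\to\infty$. As $g\to\infty$, $\mathcal E/g$ and the $n_i$ stay bounded. A Gaussian trial function of width $g^{-1/4}$ then gives $g\av{s^2}\le e-V(0,b_0,0)=O(g^{1/2})$, so $\av{s^2}\to0$. Consequently, the analytic function $\av{s^2}-1$ changes sign at an isolated zero $g_*$.

\section*{S2. The quadrupole mode}

Here $g=g_*$, so $\av{s^2}=1$ and $u=s^2+3$. We prove:

\smallskip
\noindent(P2) \emph{At $g=g_*$, $Q_0+I_2$ is positive definite in $(\alpha,\beta,\eta)$.}
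\smallskip

\textit{Moment inequalities.-} Write $\tau=\av{z^2}$. We first show that
\begin{equation}
1\le\av{s^4}\le6,\qquad\av{z^4}\le6\tau^2,\qquad\av{s^2z^2}\le\tau,\qquad\tau\ge1.\label{mom}
\end{equation}
Marginals of log-concave densities are log-concave~\cite{BL1976}. For an even log-concave density on the line, the fourth moment is at most six times the squared variance~\cite{KPB1961}. This gives the first two statements.

For the third, consider the property
\[
\psi(s,z)\psi(s',z')\le\psi(s,z')\psi(s',z)\qquad(0\le s<s',\ 0\le z<z').
\]
The function $e^{-tV}$ has it, because $V_{sz}\ge0$ in this quadrant. It is preserved under products and limits of positive functions. The heat flow of even functions has, in each variable, a kernel proportional to $e^{-(s^2+s'^2)/2t}\cosh(ss'/t)$. Its $2\times2$ minors are nonnegative, so the Cauchy-Binet formula~\cite{Karlin1968} shows that the flow also preserves the property. Apply the Trotter formula to a product Gaussian and let $t\to\infty$. It follows that $f$, and hence $f^2$, has the property. Multiplying the inequality for $f^2$ by $(s'^2-s^2)(z'^2-z^2)$ and integrating gives $\av{s^2z^2}\le\av{s^2}\av{z^2}$.

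Finally, suppose $\tau<1$. Then $n_3\ge\av u^2=16$ and $n_4\le4\tau+6\tau^2<10$. Let a tilde denote the exchange of $s$ and $z$. Equation~(\ref{V}) gives
\[
V-\tilde V=g(s^2-z^2)\big[(24-12\tau)T+6n_3-12n_4\big].
\]
Since $T\ge3$, the bracket exceeds $36+96-120>0$. In the region $|s|>|z|$ we thus have $(H_{b_0}-e)(\tilde f-f)=(V-\tilde V)\tilde f\ge0$, and $\tilde f-f$ vanishes on the boundary. Test this inequality with the negative part of $\tilde f-f$ in that region, extended by zero. That part must be a multiple of the ground state $f$, so it is zero. Therefore
\[
1-\tau=\int_{|s|>|z|}(s^2-z^2)(f^2-\tilde f^2)\,ds\,dz\le0,
\]
a contradiction.

\textit{Lower bound on the Hessian.-} The covariance matrix of $Y$ is $C=\mathrm{diag}(2,2,\tau)\ge\mathbf 1$. For a unit vector $\mathbf a$, averaging $D^2W_0(\rr-Y)$ and dropping a nonnegative term gives
\begin{gather*}
\frac{\mathbf a\cdot D^2V\mathbf a}{6g}\ge T^2+P_C+\mathbb E|Y|^4+4\,\mathbb E\big[|Y|^2(Y\cdot\mathbf a)^2\big],\\
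P_C=\big[2T+4(\rr\cdot\mathbf a)^2\big]\operatorname{tr}C+4\,\rr\cdot C\rr+4T\,\mathbf a\cdot C\mathbf a+16(\rr\cdot\mathbf a)(\rr\cdot C\mathbf a).
\end{gather*}
The expression $P_C$ is linear in $C$, and $P_{\mathbf 1}\ge14T$. For a unit vector $\mathbf e$,
\[
P_{\mathbf e\mathbf e^T}=T(2+4\sigma+16c_1c_2c_3),\qquad\sigma=c_1^2+c_2^2+c_3^2,
\]
where the $c_i$ are the cosines of the angles between $\rr$, $\mathbf a$, and $\mathbf e$. If $c_1c_2c_3<0$, the Gram inequality $1+2c_1c_2c_3\ge\sigma$ gives $\sigma\le1$. Then $16|c_1c_2c_3|\le16(\sigma/3)^{3/2}\le4\sigma$. Hence $P_{\mathbf e\mathbf e^T}\ge2T$ in all cases, and
\[
P_C\ge14T+2T\operatorname{tr}(C-\mathbf 1)=(16+2\tau)T.
\]
Next, $\mathbb E|Y|^4\ge(4+\tau)^2$. Also $\mathbb E[|Y|^2(Y\cdot\mathbf a)^2]\ge\min(n_3/2,n_4)\ge4$, because $n_4\ge3\tau+\tau^2$. The constant terms therefore sum to at least $(4+\tau)^2+16\ge(8+\tau)^2/2$. Since $T^2+(8+\tau)^2/2\ge\sqrt2(8+\tau)T\ge(11+\tau)T$, we obtain
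\begin{equation}
D^2V\ge6g(27+3\tau)\,T\,\mathbf 1.\label{hess}
\end{equation}

\textit{Proof of (P2).-} The form splits according to the parity in $z$. The odd part does not involve $\alpha$ or $\beta$ and is covered by (P1). For the even part, put
\[
G=(T-\lambda)w^2,\qquad\lambda=\frac{\av{Tw^2}}{\av{w^2}}=\frac{9-\av{s^4}+3\tau-\av{s^2z^2}}2\in\Big[\tau+\frac32,\ \frac32\tau+4\Big],
\]
where we used $\av{w^2}=-2$ and Eq.~(\ref{mom}). Then $\av G=0$, so $M_G=\av{\Xi\cdot\nabla\bar G}$, and
\begin{equation}
I_2=6g\lambda\Big|M_{w^2}+\frac{M_G}{2\lambda}\Big|^2-\frac{3g}{2\lambda}|M_G|^2.\label{I2}
\end{equation}
The Cauchy-Schwarz inequality and Eqs.~(\ref{key}) and (\ref{hess}) give
\[
\frac{3g}{2\lambda}|M_G|^2\le\frac{\Gamma}{27+3\tau}\,Q_0,\qquad\Gamma=\frac1\lambda\Big\langle\frac{|\nabla G|^2}{4T}\Big\rangle.
\]
Direct differentiation yields $|\nabla G|^2/(4T)=3u^2+2uT-4\lambda u+2\lambda u(\lambda-u)/T$. We have $\av u=4$, $\av{u^2}\le21$, $\av{uT}\le21+4\tau$, and $3\le u\le T$. Thus
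\[
\Gamma\le\frac{105+8\tau}{\lambda}-16+2\max(\lambda-3,0).
\]
The right side is convex in $\lambda$, so it suffices to check the endpoints. For $\tau\ge1$, it is at most $27.2+2\tau$ at $\lambda=\tau+\frac32$, and at most $7+3\tau$ at $\lambda=\frac32\tau+4$. Both values are smaller than $27+3\tau$.

Hence $Q_0+I_2$ is at least a positive multiple of $Q_0$ plus the square in Eq.~(\ref{I2}). If it vanishes, then $\beta=\eta=0$ and $M_{w^2}=-2\alpha=0$. This proves (P2).

\section*{S3. Reduction at large winding number}

\textit{Momentum representation.-} Take the Fourier transform in $(x,y)$, with polar coordinates $(p,\theta)$. A state in $\mathcal H_{j'}$ has the form
\[
(2\pi p)^{-1/2}(-e^{i\theta})^{j'-1/2}\,\big(a_\uparrow(p,z),\ ie^{i\theta}a_\downarrow(p,z)\big)^T.
\]
This identifies every sector with the space of spinors $a\in L^2(dp\,dz)$, $p>0$. The operators $h$ and $w:\mathcal H_{j'}\to\mathcal H_{j'+1}$ become
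\begin{equation}
h=\tfrac12(p-k\sigma_x)^2-\tfrac12\partial_z^2,\qquad w=s+i\,\frac{l+1/2}{p},\qquad s=-i\partial_p,\qquad l=j'-\frac{\sigma_z}2.\label{rep}
\end{equation}
For the potential (\ref{V}), $(a,Va)$ is a sum of the terms $\|w^nz^ca\|^2$, $1\le n+c\le3$, with positive coefficients. These formulas define $H=h+V$ also for real $j'=kb$ with $b>0$.

Let $b$, $g$, and the $n_i$ range over compact subsets of $(0,\infty)$. For large $k$, the form of $H+1$ is equivalent, with constants independent of $k$, to
\[
\|a\|_k^2=(a,ha)+\sum_{n+n'+c\le3}\big\|(k/p)^ns^{n'}z^ca\big\|^2.
\]
To see this, apply the Mellin transform to $a\in C_c^\infty$, using
\[
w^3p^{5/2+i\kappa}=i\,(i\kappa+2-l)(i\kappa-l)(i\kappa-2-l)\,p^{-1/2+i\kappa}.
\]
The multiplier has modulus comparable to $(|\kappa|+k)^3$. The multiplier of $(k/p)^ns^{3-n}$ has modulus comparable to $k^n(1+|\kappa|)^{3-n}$. Plancherel's theorem gives the equivalence for $w^3$, and lower powers are treated identically.

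We take the completion of $C_c^\infty$ in $\|\cdot\|_k$ as the form domain. For half-integer $j'$ it is the physical one, because smooth functions of high angular momentum vanish to high order at $p=0$. Every monomial of degree at most six in $w,\bar w,z$ splits into two factors of degree at most three. It therefore defines a form that is bounded in $\|\cdot\|_k$, uniformly in $k$.

\textit{Convergence.-} Let $k\to\infty$ and $j'/k\to b$, with $g$ and $\mathbf n$ convergent. We associate to a function $\eta(s,z)$ the spinor $\hat\eta(p-k,z)(1,1)^T/\sqrt2$, where the hat denotes the Fourier transform that turns $s$ into $-i\partial_p$.

\smallskip
\noindent(C1) \emph{If $(a_k,(H+1)a_k)$ is bounded, a subsequence converges in $L^2$, in this sense, to some $\eta$. Moreover, $\liminf(a_k,Ha_k)\ge(\eta,H_b\eta)$. For half-integer $j'$, this also holds when $b\le0$.}
\smallskip

Indeed, the bound on $\|(p-k\sigma_x)a_k\|$ makes the $\sigma_x=-1$ component $O(1/k)$ and confines $p-k$. The potential confines $z$. On bounded ranges of $p-k$, the coefficient $(l+\frac12)/p$ tends to $b$ with all its derivatives. The bounds on $wa_k$ and $\partial_za_k$ thus give local compactness. Each $w^nz^ca_k$ converges weakly to $(s+ib)^nz^c\eta$, and weak lower semicontinuity completes the argument. The converse follows directly from Eq.~(\ref{rep}):

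\smallskip
\noindent(C2) \emph{If $\hat\eta\in C_c^\infty$, then $h$ and all monomials in $w,\bar w,z$, applied to the associated spinor, converge in $L^2$ to their limiting counterparts.}
\smallskip

By the min-max principle, the eigenvalues of $H$ converge to those of $H_b$ for $b>0$. The lowest one, $E(b)$, is thus simple, with a gap that is uniform in $k$. The form is real in the representation (\ref{rep}), so we choose its eigenvector $\psi(b)$ real, with limit $+f$. Since $w$ is purely imaginary, the $q_\pm$ are real.

Because of the gap, a normalized trial state with nearly minimal energy is close in $\|\cdot\|_k$ to a multiple of $\psi(b)$. Hence the states in (C2) approximate $\psi(b)$ in this norm. Matrix elements of monomials of degree at most six, taken between $\psi(b)$ and any sequence as in (C1), therefore converge.

The form of $H$ is a polynomial in $(b,g,\mathbf n)$, with coefficients uniformly bounded in $\|\cdot\|_k$. By analytic perturbation theory for forms~\cite{Kato}, $E$ and $\psi$ extend analytically, with uniform bounds, to a complex neighborhood independent of $k$. Vitali's theorem then gives, for fixed $m$,
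\begin{equation}
E(b)\to e(b),\qquad\big(G\psi(b-\tfrac m{2k}),\psi(b+\tfrac m{2k})\big)\to\gamma_G(b),\label{conv}
\end{equation}
locally uniformly with all derivatives in $(b,g,\mathbf n)$.

\textit{The VS at $\epsilon=0$.-} In particular, the map from $\mathbf n$ to the moments of $\psi(b_0)$ converges to $\mathcal N$ with its derivatives. The fixed points of $\mathcal N$ are nondegenerate. On any compact interval of $g$, the implicit function theorem therefore gives fixed points $\mathbf n_S(g)\to\mathbf n(g)$ in $C^1$. They define exact solutions $\Phi=\psi_j$, even in $z$. The fraction of atoms in each component tends to $1/2$. Equation~(\ref{conv}) yields, for fixed $m$,
\begin{equation}
k^2\Delta_m\to\tfrac12m^2e'',\qquad k(q_+-q_-)\to3F',\qquad F_S\to3\sqrt3\,(\av{s^2}-1),\label{lim}
\end{equation}
where the last limit holds in $C^1$ with respect to $g$. That limit changes sign at $g_*$, so $F_S$ has a zero $g_S\to g_*$. Since $dF_S/dg$ is uniformly bounded and $\Lambda>0$ (Sec.~S4), statement (iv) follows.

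\section*{S4. Linear stability analysis in the strongly nonlocal limit}

For $Z\in\mathcal Z$, the quantity $\re(iZ,v)$ is conserved by Eq.~(\ref{lin}), because $\mathcal L$ is symmetric for $\re(\cdot,\cdot)$ and $\mathcal LZ=0$. These quantities are the variations of the norm and momentum, and they vanish for $v\in\mathcal Z$. We call $v$ \emph{admissible} if all of them vanish. The form $Q$ is unchanged when an element of $\mathcal Z$ is added to $v$.

Under the condition in (ii), we show that $Q(v)>0$ for all admissible $v\notin\mathcal Z$. Each harmonic can be treated separately. Write $\nu_m^0=\frac12(E_{j+m}-E_{j-m})$.

\textit{The case $m\ge4$.-} With $\nu_m=\nu_m^0$, we have $Q\ge\Delta_m\|v\|^2$. For large $S$, $\Delta_m>0$ holds for all $m\ge1$ at once. Otherwise, take a sequence of counterexamples with $k\to\infty$, $g$ convergent, and $m/k\to b_1\in[0,\infty]$.

If $b_1=0$, we contradict $E''(b)\to e''(b)>0$ near $b_0$. If $0<b_1<\infty$, then (C1) and Eq.~(\ref{convex}) give
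\[
\liminf2\Delta_m\ge e(b_0+b_1)+e(b_0-b_1)-2e(b_0)>0.
\]
If $b_1=\infty$, we use $|j'|-\frac12\le\|w\psi_{j'}\|\,\|p\psi_{j'}\|\le(E_{j'}/g)^{1/6}(k+\sqrt{2E_{j'}})$. It implies $E_{j+m}\to\infty$, while $E_{j-m}\ge0$ and $E_j$ is bounded. This is again a contradiction.

At fixed $S$, the same inequality gives $E_{j\pm m}>E_j+1$ for all but finitely many $m$. For those $m$ we take $\nu_m=0$ instead. Only finitely many $\nu_m$ are then nonzero.

\textit{Coordinates for $m=1,2,3$.-} Decompose
\[
v_{j\pm m}=c_\pm\psi_{j\pm m}+\eta_\pm,\qquad\eta_\pm\perp\psi_{j\pm m},\qquad\alpha=c_++\bar c_-,\qquad\beta=\frac m{2k}(c_+-\bar c_-).
\]
For $m=2,3$ and $\nu_m=\nu_m^0=O(1/k)$,
\begin{equation}
Q=\frac{2k^2\Delta_m}{m^2}|\beta|^2+\frac{\Delta_m}2|\alpha|^2+\sum_\pm(\eta_\pm,(H-\mu\mp\nu_m)\eta_\pm)+I_m.\label{Qk}
\end{equation}
For $m=1$ and $\beta=0$, the same formula holds with $\nu_1=0$.

Suppose $|\alpha|^2+|\beta|^2+\sum_\pm\|\eta_\pm\|_k^2=1$ along a sequence $k\to\infty$. Pass to a subsequence as in (C1), and keep the same letters for the limits. By Eq.~(\ref{conv}), the moments $M_G=(G\Phi,v_{j+m})+(Gv_{j-m},\Phi)$ converge to (\ref{MG}), with $\eta=\eta_++\bar\eta_-$. With $\eta_1=\eta_+-\bar\eta_-$, it follows that
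\begin{equation}
\liminf Q\ge e''|\beta|^2+\sum_\pm(\eta_\pm,(H_{b_0}-e)\eta_\pm)+I_m=Q_0+I_m+\tfrac12(\eta_1,(H_{b_0}-e)\eta_1).\label{liminf}
\end{equation}
If all the limits are zero, then $I_m\to0$ and $\sum_\pm\|\eta_\pm\|_k^2\to1$. The uniform gap then gives $\liminf Q>0$. Thus a sequence with $Q\le0$ must have a nonzero limit on which the right side of Eq.~(\ref{liminf}) is nonpositive.

\textit{The case $m=2$.-} By (P2), there is no such sequence with $g\to g_*$. Hence $Q>0$ for all large $S$ and all $g$ in some fixed interval $\mathcal I$ around $g_*$. This is the only step that restricts $\mathcal I$.

\textit{The case $m=1$.-} In the representation (\ref{rep}), $p_x+ip_y$ acts as $-p$. Admissibility therefore reads $(p\Phi,v_{j+1})+(v_{j-1},p\Phi)=0$. We have $\|(p-k)\Phi\|=O(1)$ and $\psi_{j\pm1}=\Phi+O(1/k)$, so this implies $\alpha=O(\|v\|/k)$. By (P1) and Eq.~(\ref{liminf}), $Q$ is positive definite on the admissible vectors with $\beta=0$, for large $S$.

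That subspace has real codimension at most two among the admissible vectors. It meets the span of the null vectors $\partial_x\Phi$ and $\partial_y\Phi$ only at zero. It is therefore a complement of that span, as required.

\textit{The case $m=0$.-} Adding real multiples of $i\Phi$ and $\partial_z\Phi$ to an admissible $v$, we arrange that $v\perp\Phi$ and $\re(z\Phi,v)=0$. Both conditions pass to the limit, and the second excludes $\partial_zf$. The same compactness argument and (P0) give $Q\ge c\|v\|_k^2$ for large $S$, on any compact interval of $g$.

\textit{The case $m=3$.-} Here $I_3=-g|M|^2$, with $M=(w^3\Phi,v_{j+3})+(v_{j-3},\bar w^3\Phi)$. For $\nu=\nu_3^0+\omega$, define
\[
\mathcal D(\omega)=1-g\big(w^3\Phi,(H-\mu-\nu)^{-1}w^3\Phi\big)-g\big(\bar w^3\Phi,(H-\mu+\nu)^{-1}\bar w^3\Phi\big).
\]
Separating the contributions of $\psi_{j\pm3}$ gives Eq.~(\ref{disp}). By the uniform gap, $\Theta_S$ is analytic and uniformly bounded in a fixed disk around zero. The formula $(a,A^{-1}a)=\sup_\eta[2\re(a,\eta)-(\eta,A\eta)]$ for positive $A$, together with (C1) and (C2), gives $\Theta_S(0)\to\Theta$.

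A positive form minus $g|M|^2$ is positive definite exactly when $g$ times the squared dual norm of $M$ is below one. By (P1), the right side of Eq.~(\ref{liminf}) is positive definite at $\alpha=0$. This means $g[F'^2/e''+2(w^3f,\mathcal Rw^3f)]<1$, or
\begin{equation}
\Theta>gF'^2/e''\ge0.\label{Th}
\end{equation}
In particular, $\Lambda>0$. By the same criterion, for real $|\omega|<\Delta_3$, the form $Q$ with $\nu_3=\nu_3^0+\omega$ is positive definite if $\mathcal D(\omega)>0$. Equation~(\ref{lim}) gives
\[
\inf_{|\omega|<\Delta_3}g\Big[\frac{q_+^2}{\Delta_3-\omega}+\frac{q_-^2}{\Delta_3+\omega}\Big]=\frac{g(|q_+|+|q_-|)^2}{2\Delta_3}
=\max\Big\{\Theta\frac{k^2F_S^2}{\Lambda^2},\ \frac{gF'^2}{e''}\Big\}+o(1)
\]
whenever $kF_S$ is bounded. If $k|F_S|\le(1-\delta)\Lambda$, Eq.~(\ref{Th}) shows that this is below $\Theta$ by a fixed margin. A suitable $\nu_3$ thus exists for large $S$. This completes the proof of positivity.

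\textit{Instability.-} If $\mathcal D(\omega)=0$ with $\im\omega>0$, substitution shows that
\[
v=(H-\mu-\nu)^{-1}w^3\Phi\,e^{-i\nu t}+(H-\mu+\bar\nu)^{-1}\bar w^3\Phi\,e^{i\bar\nu t}
\]
is a growing solution of Eq.~(\ref{lin}). Consider any sequence $S\to\infty$ with $N=k|F_S|\ge(1+\delta)\Lambda$. Pass to a subsequence along which $g$, $1/N$, and the sign of $F_S$ converge. Put $\omega=N\Omega/k^2$, which tends to zero for bounded $\Omega$.

By Eq.~(\ref{lim}), $k^4N^{-2}(\omega^2-\Delta_3^2)\mathcal D(\omega)$ converges locally uniformly to a real quadratic polynomial in $\Omega$, with leading coefficient $\Theta$. By Eq.~(\ref{disc}), its discriminant is
\[
\lim\,36g\,(\Lambda^2/N^2-1)(e''\Theta-gF'^2)<0.
\]
Hurwitz's theorem gives a zero of $\mathcal D$ with $\im\omega>0$. Since the sequence was arbitrary, such a zero exists for all large $S$, uniformly on compact intervals of $g$.

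\section*{S5. Finite blockade radius}

We now fix $S$, denote the VS of Sec.~S3 by $\Phi_0$, and let $\epsilon\to0$. The arguments remain valid if $g$ converges to its fixed value at the same time. By compactness of the relevant sets of $g$, $\epsilon_0$ can therefore be chosen independently of $g$.

\textit{Existence.-} We use the local-minimizer construction of Kohn and Sternberg~\cite{KS1989}. Let
\[
\mathcal E_\epsilon[\Psi]=(\Psi,h\Psi)+\frac g2\int|\Psi|^2(W_\epsilon*|\Psi|^2)\,d^3r.
\]
Let $\mathcal A$ be the set of normalized $\Psi\in\mathcal H_j$, even in $z$, for which $(\Phi_0,\Psi)$ is real and at least $1-\delta_1$.

For small $\delta_1>0$, $\Phi_0$ is the unique minimizer of $\mathcal E_0$ on $\mathcal A$. Otherwise there would be such states $\Psi_n\ne\Phi_0$ converging to $\Phi_0$ in $L^2$, with $\mathcal E_0[\Psi_n]\le\mathcal E_0[\Phi_0]$. Their interaction energy is $g\int T^3|\Psi_n|^2$ plus products of lower moments, and the latter converge. The energy inequality then forces convergence in $\|\cdot\|_k$. Write $\Psi_n=(1-\|v_n\|^2)^{1/2}\Phi_0+v_n$ with $v_n\perp\Phi_0$. The energy difference is $Q(v_n)+O(\|v_n\|_k^3)$, which is positive by the $m=0$ result of Sec.~S4. This is a contradiction.

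For $\epsilon>0$, let $\mathcal E_{\min}\le\mathcal E_0[\Phi_0]$ be the infimum of $\mathcal E_\epsilon$ on $\mathcal A$. A minimizing sequence has a weak $H^1$ limit $\Psi$, with $\|\Psi\|^2=1-\varkappa\ge(1-\delta_1)^2$ and $\Psi/\|\Psi\|\in\mathcal A$. Since $W_\epsilon\to1/\epsilon$ at infinity,
\[
\mathcal E_{\min}\ge\mathcal E_\epsilon[\Psi]+g\varkappa(1-\varkappa)/\epsilon\ge(1-\varkappa)^2\mathcal E_{\min}+g\varkappa(1-\varkappa)/\epsilon.
\]
For small $\epsilon$ this forces $\varkappa=0$, so a minimizer $\Phi_\epsilon$ exists.

The overlap condition keeps at least a quarter of the atoms in a fixed ball of radius $r_0$. Hence
\begin{equation}
V_\epsilon\equiv gW_\epsilon*|\Phi_\epsilon|^2\ge\tfrac g4W_\epsilon(|\rr|-r_0)\qquad(|\rr|>r_0).\label{well}
\end{equation}
It follows that any sequence with $\epsilon\to0$ and bounded $(v,(h+V_\epsilon+1)v)$ is precompact in $L^2$. By Fatou's lemma, every limit point of $\Phi_\epsilon$ minimizes $\mathcal E_0$ on $\mathcal A$, so $\Phi_\epsilon\to\Phi_0$. The overlap inequality is then strict. The condition on the phase is immaterial by gauge invariance, and $H_\epsilon=h+V_\epsilon$ preserves the symmetry class. Therefore $H_\epsilon\Phi_\epsilon=\mu_\epsilon\Phi_\epsilon$, with $0\le\mu_\epsilon\le2\mathcal E_0[\Phi_0]$.

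Following Agmon's method, test this equation with $e^{2\vartheta}\Phi_\epsilon$, where $\vartheta=\min(|\rr|,n)$. The SOC term gives no error in the real part, and $h\ge0$, so
\[
\int\big(V_\epsilon-\mu_\epsilon-\tfrac12\big)e^{2\vartheta}|\Phi_\epsilon|^2d^3r\le0.
\]
With Eq.~(\ref{well}) and $n\to\infty$, this bounds $\|e^{|\rr|}\Phi_\epsilon\|$ uniformly in small $\epsilon$. Statement (i) is proved.

The uniform decay implies that $V_\epsilon\to V_0$ locally uniformly and $V_\epsilon\Phi_\epsilon\to V_0\Phi_0$ in $L^2$. Hence $\mu_\epsilon\to\mu_0$ and $\Phi_\epsilon\to\Phi_0$ in $H^2$. It also implies that the real-linear operators $\mathcal K_\epsilon v=g(W_\epsilon*\delta\rho)\Phi_\epsilon$ converge to $\mathcal K_0$ in Hilbert-Schmidt norm.

\textit{Stability.-} Keep the $\nu_m$ chosen in Sec.~S4. Let $Z_1,\dots,Z_4$ be the symmetry modes of $\Phi_\epsilon$, which span $\mathcal Z_\epsilon$. The form
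\[
\mathcal Q_\epsilon(v)=Q(v)+A_0\sum_{a=1}^4\big[\re(iZ_a,v)\big]^2
\]
is conserved, and it is unchanged when an element of $\mathcal Z_\epsilon$ is added to $v$. Orthogonality below refers to $\re(\cdot,\cdot)$.

For large $A_0$, $\mathcal Q_0$ is positive definite on $\mathcal Z_0^\perp$. Otherwise, compactness as $A_0\to\infty$ would give an admissible unit vector in $\mathcal Z_0^\perp$ with $Q\le0$, contrary to Sec.~S4. Fix such an $A_0$.

Suppose there were unit vectors $v_\epsilon\perp\mathcal Z_\epsilon$ with $\limsup\mathcal Q_\epsilon(v_\epsilon)\le0$ as $\epsilon\to0$. Apart from $(v,H_\epsilon v)$, all terms of $\mathcal Q_\epsilon$ are bounded forms on $L^2$ that converge in norm. By Eq.~(\ref{well}), a subsequence converges to a unit vector $v\perp\mathcal Z_0$. Lower semicontinuity gives $\mathcal Q_0(v)\le0$, which is impossible. Thus $\mathcal Q_\epsilon\ge c\|v\|^2$ on $\mathcal Z_\epsilon^\perp$ for small $\epsilon$.

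For fixed $\epsilon>0$, $V_\epsilon$ is bounded. Hence $\mathcal Q_\epsilon(v)$ is equivalent to the squared $H^1$ distance from $v$ to $\mathcal Z_\epsilon$, and its conservation proves Eq.~(\ref{bound}). Since $\mathcal L$ annihilates $\mathcal Z_\epsilon$, the component of $v$ in $\mathcal Z_\epsilon$ has a bounded time derivative. The whole evolution therefore grows at most linearly in $|t|$, so its generator has purely imaginary spectrum. This proves (ii).

\textit{Instability.-} Complexify the real space $\mathcal H_{j+3}\oplus\mathcal H_{j-3}$, and let $\mathcal J$ denote the original multiplication by $i$. A number $\Omega$ with $\re\Omega>0$ is an eigenvalue of $-\mathcal{JL}$ exactly when
\[
1+\big[\Omega+\mathcal J(H_\epsilon-\mu_\epsilon)\big]^{-1}\mathcal J\mathcal K_\epsilon
\]
is not invertible. The operators $H_\epsilon$ converge on the common core $C_c^\infty(\mathbb R^3)$, and hence in the strong resolvent sense. The compact operators $\mathcal K_\epsilon$ converge in norm. This analytic Fredholm family therefore converges in norm, locally uniformly in $\re\Omega>0$.

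The limiting family is invertible for large $\re\Omega$, so the growing mode of Sec.~S4 gives an isolated point of noninvertibility. By the operator Rouch\'e theorem~\cite{GS1971}, the number of such points inside a small circle, counted with multiplicity, is unchanged by a perturbation that is sufficiently small on the circle. The growing mode thus persists for small $\epsilon$, which proves (iii).

\end{document}
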